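\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{microtype,booktabs,array,enumitem}
\usepackage[hidelinks]{hyperref}
\setlist{nosep}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\Ot}{\widetilde O}
\newcommand{\ind}{\mathbf 1}
\newcommand{\F}{\mathbb F}
\newcommand{\U}{\mathcal U}
\newcommand{\A}{\mathcal A}
\newcommand{\G}{\mathsf G}
\newcommand{\eps}{\varepsilon}
\title{A Dichotomy for Grid Range Problems\\ with Linear Updates in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
We classify Grid Range problems with sum queries for every fixed family of linear updates, and hence for every family of finite-state updates. One algebraic invariant, the switching number $c$, decides in each dimension $d\ge2$ whether the $\Ot(N^d)$ baseline can be beaten. If $c<d$, a deterministic combinatorial algorithm runs online in $O(N^{d-\eps})$ time. If $c\ge d$, the baseline is optimal for combinatorial algorithms, even offline, under the clique hypothesis. Families that cannot be triangularized have $c=\infty$, and in the plane they require quadratic time for all algorithms under the Orthogonal Vectors hypothesis. As $d$ grows, the combinatorial exponent is bounded, $d/2+O(1)$ or $d$, according to whether the family is unipotent, triangularizable but not unipotent, or neither. In particular, rectangle additions and assignments admit truly subquadratic sums of any fixed power of the values, whereas inverting and filling rectangles of a bitmap admits no truly subquadratic combinatorial algorithm.
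\end{abstract}

\section{Introduction}
On an array, lazy propagation supports range sums under any family of linear range updates. On a grid of two or more dimensions, most operation sets have needed their own algorithm or reduction. Lau and Ritossa~\cite{lr} sought general techniques for this setting. They gave one for commutative updates and then studied combinations of addition, assignment, minimum and maximum, finding both subquadratic and conditionally quadratic problems. Di Gravina and Di Gregorio~\cite{gg} recently improved several of these bounds, reaching $\Ot(N^{7/4})$ combinatorial offline time for planar sums with additions and assignments. These results leave open what makes an operation set easy or hard. We answer this question for all linear updates with sum queries, in all dimensions.

\paragraph{Systems.} A \emph{system} consists of a set $\U$ of $k\times k$ matrices over a field $\F$, a row vector $\alpha$ and a column vector $\beta$. Each cell $p$ of a $d$-dimensional grid holds a row vector $v(p)$, initially $\alpha$. An update $(R,A)$, with $R$ a box and $A\in\U$, replaces $v(p)$ by $v(p)A$ for all $p\in R$. A query $R$ returns $\sum_{p\in R}v(p)\beta$. Affine updates act in this way on $(1,v,\ldots,v^r)$, and arbitrary maps of a finite state set act on indicator vectors over $\mathbb Q$.

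A \emph{word} is a possibly empty product of members of $\U$, and $\A$ is the linear span of the words. Restricting to $\alpha\A$ and factoring out the vectors that annihilate $\A\beta$ changes no answer. We therefore assume that the system is \emph{minimal}: $\alpha\A$ contains all row vectors and $\A\beta$ all column vectors. Eigenvalues and changes of basis are taken over the algebraic closure. The system is \emph{triangularizable} if one basis makes all of $\U$ upper triangular, and \emph{unipotent} if all diagonal entries are then $1$.

Let $P_{A,\lambda}\in\A$ be the spectral projector of $A$ onto its generalized eigenspace for $\lambda$. A \emph{switch chain} of length $c\ge1$ consists of $A_1,\ldots,A_c\in\U$ and nonzero scalars $\lambda_j\ne\mu_j$, with $\mu_c=1$, such that
\begin{equation}\label{eq:chain}
P_{A_1,\lambda_1}\,\A\,P_{A_1,\mu_1}\,\A\cdots\A\,P_{A_{c-1},\lambda_{c-1}}\,\A\,P_{A_{c-1},\mu_{c-1}}\,\A\,P_{A_c,\lambda_c}\ne\{0\}.
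\end{equation}
Informally, the rate at which an update scales a value can be changed $c-1$ times, and the query ends one further scaling. The \emph{switching number} $c$ of a triangularizable system is the largest length of a switch chain, or $0$ if there is none. It is at most $k$, because $P_{A,\lambda}\A P_{A,\mu}$ is strictly triangular for $\lambda\ne\mu$. For all other systems we put $c=\infty$. For finite $\U$, computing $c$ is a matter of linear algebra.

\begin{theorem}[Dichotomy]\label{thm:main}
Fix $d\ge2$ and a minimal system with switching number $c$, and consider $N$ operations.
\begin{enumerate}[label=(\roman*)]
\item If $c<d$, there is a deterministic online combinatorial algorithm with total time $O(N^{d-\eps})$, where $\eps>0$ depends only on $d$ and $k$.
\item If $c\ge d$, then under Assumption~\ref{ass}(a) no combinatorial algorithm runs in $O(N^{d-\eps})$ time for any $\eps>0$, even offline.
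\item If $c=\infty$, then under Assumption~\ref{ass}(b) no algorithm runs in $O(N^{2-\eps})$ time for any $\eps>0$, even offline with $d=2$.
\end{enumerate}
\end{theorem}

The algorithm inspects the state of a cell at a small number of checkpoints. Histories that skip a state form a smaller system inside almost every small window of the grid. Histories that visit every state factor into independent transitions, and each switch then costs one enumeration over time. For the lower bound, each switch lets us visit one axis in digit-reversed order, which exposes its least significant digits to box updates. Theorem~\ref{thm:growth} complements the dichotomy with the growth of the exponent in $d$, and determines the exponent exactly when $c=k$.

\begin{table}[ht]
\centering\small
\begin{tabular}{@{}llcccc@{}}\toprule
Updates & Summand & $k$ & $c$ & Plane & Dimension $d$\\\midrule
add & $v$ & $2$ & $0$ & $1$ & $1$\\
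add, assign & $v^r$ & $r+1$ & $0$ & $<2$ & $d/2+O(r)$\\
multiply & $v$ & $1$ & $1$ & $3/2$ & $(d+1)/2$\\
invert, fill (bits) & $v$ & $2$ & $2$ & $2$ & $(d+2)/2$\\
add, multiply & $v^r$ & $r+1$ & $r+1$ & $2$ & $\min\{d,(d+r+1)/2\}$\\
saturating $\pm1$ on $\{0,1,2\}$ & $v$ & $3$ & $\infty$ & $2$ & $d$\\
permute three colours & one colour & $3$ & $\infty$ & $2$ & $d$\\\bottomrule
\end{tabular}
\caption{Combinatorial exponents over $\mathbb Q$, for fixed $r\ge1$. Upper bounds are online; lower bounds are offline and conditional. In the last two rows the planar lower bound holds for all algorithms. The upper bounds in the first and third rows are known~\cite{ikr,lr}.}
\end{table}

Our partition builds on the trellises of Overmars and Yap~\cite{oy}, their online use in~\cite{lr}, and the compression of full-cover gaps in~\cite{gg}. Encoding cliques by boxes goes back to Chan~\cite{chan}, and reversed digit sequences appear in the Klee's measure lower bounds of~\cite{kun,gk}. For finite monoids, triangularizability~\cite{amsv} corresponds to the logarithmic class in the communication classification of Tesson and Th\'erien~\cite{tt}. Our gadgets in Section~\ref{sec:nontri} are in the spirit of their disjointness and inner product reductions. The switching number shows that for grids this class splits further, dimension by dimension.

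\paragraph{Model.} The system and $d$ are fixed. The sides of the grid are dyadic intervals of length at most $s=N^{O(1)}$, boxes are half-open, and $\Ot$ hides powers of $\log(sN)$. We use a word RAM with unit-cost arithmetic in $\F$, and pass to a fixed finite extension of $\F$ when convenient. For infinite $\F$, the hypotheses below are read on this machine. For finite fields and finite-state updates the ordinary word RAM suffices (Section~\ref{sec:growth}). By doubling, $N$ is known in advance. As usual, \emph{combinatorial} excludes fast matrix multiplication. We use three classical facts~\cite{lam}:
\begin{itemize}
\item orthogonal idempotents lift modulo a nilpotent ideal;
\item an irreducible matrix algebra over an algebraically closed field is the full matrix algebra (Burnside);
\item a matrix group whose elements have only the eigenvalue $1$ fixes a nonzero vector (Kolchin).
\end{itemize}

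\begin{assumption}\label{ass}
The following hold for randomized algorithms.
\begin{enumerate}[label=(\alph*)]
\item (Clique~\cite{abv}.) For all $K\ge3$ and $\delta>0$, no combinatorial algorithm detects a $K$-clique in a $K$-partite graph with $n$ vertices per part in $O(n^{K-\delta})$ time.
\item (Orthogonal Vectors in moderate dimension~\cite{gikw}.) For all $\eps,\delta>0$, no algorithm decides in $O(n^{2-\eps})$ time whether two sets of $n$ Boolean vectors of dimension $n^\delta$ contain an orthogonal pair.
\end{enumerate}
\end{assumption}
The 3SUM and APSP hypotheses behind some earlier Grid Range bounds have been refuted~\cite{av}, and refutations of SETH have been announced. Neither development is known to affect Assumption~\ref{ass}; see~\cite{chu}.

\section{Two common tools}
For upper bounds we let each cell hold a matrix, initially $I$, and return sums of matrices. Write $A_t(p)=A_t$ if operation $t$ is an update $(R_t,A_t)$ with $p\in R_t$, and $A_t(p)=I$ otherwise. A \emph{lazy tree} is the implicit one-dimensional segment tree with lazy propagation, which solves the case $d=1$ in $O(\log s)$ time per operation.

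\subsection{Online windows}
An operation \emph{cuts} a box along axis $a$ if it meets the box but does not contain its $a$th side. An instance is \emph{trellised} if each operation cuts the grid along at most one axis. We then call the operation a \emph{strip} on that axis, and count operations covering the whole grid as strips on axis $1$.

The \emph{local instance} of a box consists of the operations that cut it, clipped to the box. Each maximal run of covering updates between them is replaced by its product, and each operation is followed by a query for the whole box. We also allow one distinguished full-grid update $\Pi$, called a \emph{marker}. A run containing markers keeps its first and last marker, and so takes the form $P,\Pi,P'$ or $P,\Pi,M,\Pi,P'$.

\begin{lemma}[Windows]\label{lem:win}
Let $1\le B\le N$ and $\rho=N/B$. One can maintain online a partition of the grid into boxes, called windows, with the following properties.
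\begin{enumerate}[label=(\alph*)]
\item Only $\Ot(\rho^d)$ windows ever exist, and each has a local instance of length $O(B)$.
\item For two operations, possibly equal, and axes $a\ne a'$, only $\Ot(\rho^{d-2})$ windows are cut by the first along $a$ and by the second along $a'$.
\item All queries are answered in $\Ot(N\rho^{d-1})$ time, plus the cost of solving the local instances online.
\end{enumerate}
\end{lemma}
\begin{proof}
Partition each axis into dyadic intervals, and let the windows be their products. Before each operation, halve intervals until none has more than $B$ box endpoints in its interior, counting the new box. At most $2\rho$ intervals of each length are halved, so $\Ot(\rho)$ intervals per axis ever exist. An operation cutting a window along $a$ has an endpoint interior to its $a$th side, and an endpoint is interior to $O(\log s)$ dyadic intervals. This gives (a) and (b).

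For each tuple of intervals on the first $d-1$ axes, store its windows as the leaves of the dyadic tree on the last axis. A node holds the sum over its cells and a lazy tag. The tag is the run of covering updates not yet handed to the children or, at a leaf, to the local instance. Tags have constant size and compose associatively, also with markers.

An operation cuts $\Ot(\rho^{d-1})$ windows, and the windows it covers form $O(\log s)$ subtrees in each tree. For each window that it cuts, push the tags down, pass the leaf tag and the clipped operation to the local instance, and refresh the sums. When a window is halved, push its tags down, clip its local instance to each half, merge the covering updates, and replay the result. Apart from the local algorithm, this and the repair of the trees cost $\Ot(B)$ per new window, and $B\rho^d=N\rho^{d-1}$.
\end{proof}

Taking $B=1$ gives the online $\Ot(N^d)$ \emph{baseline} for every system. Call a problem \emph{fast} if it has a deterministic online combinatorial algorithm with time $\Ot(N^{d-\eps})$ for some $0<\eps\le1$.

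\begin{corollary}\label{cor:trellis}
If the trellised instances over a matrix monoid are fast, then all instances over that monoid are fast.
\end{corollary}
\begin{proof}
Take $B=\lceil N^{1/3}\rceil$. Run the trellised algorithm in each window until some operation cuts the window along two axes, and then restart it with the baseline. By (b), this happens in $\Ot(N\rho^{d-2})$ windows. The total time is $\Ot(N^d/B^{d-1}+N^d/B^\eps+N^{d-1}B^2)$.
\end{proof}

\subsection{Graded normal form}
Fix $c\ge0$. Call the indices $1,\ldots,k$ \emph{states}, and give them nondecreasing \emph{grades} $\gamma(i)\in\{0,\ldots,c\}$. An upper triangular matrix is \emph{graded} if its nonzero diagonal entries of equal grade coincide, and those of grade $c$ equal $1$. Graded matrices are closed under products and under taking principal submatrices, and so are invertible graded matrices. Let $\G_k$ be the problem with graded updates on $k$ states, and $\G_k^\times$ its restriction to invertible updates.

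\begin{lemma}[Normal form]\label{lem:graded}
A system with switching number $c<\infty$ reduces online to $O(1)$ instances of $\G_{k'}$ with $k'\le k^2$, grades in $\{0,\ldots,c\}$, and the same boxes.
\end{lemma}
\begin{proof}
In a triangular basis, each diagonal position defines a homomorphism $\chi:\A\to\F$. Let $X$ be the set of distinct ones and $J$ their common kernel, so that $J^k=0$ and $\A/J\cong\F^X$. Lift the coordinate idempotents to orthogonal idempotents $e_\chi\in\A$ with sum $I$. Then $A=\sum_\chi\chi(A)e_\chi+\nu(A)$ with $\nu(A)\in J$. Expanding a product gives
\[
A_1\cdots A_q=\sum_{m<k}\ \sum_{\chi_0,\ldots,\chi_m}\ \sum_{t_1<\cdots<t_m}\Big(\prod_{i=0}^m\ \prod_{t_i<t<t_{i+1}}\chi_i(A_t)\Big)\,e_{\chi_0}\nu(A_{t_1})e_{\chi_1}\cdots\nu(A_{t_m})e_{\chi_m},
\]
where $t_0=0$ and $t_{m+1}=q+1$. Fix $\chi_0,\ldots,\chi_m$. Replace each $A_t$ by the block bidiagonal matrix with diagonal blocks $\chi_i(A_t)I$ and superdiagonal blocks $\nu(A_t)e_{\chi_i}$. The innermost sum is $e_{\chi_0}$ times the top right block of their product. We may assume that $e_{\chi_0}\A\cdots\A e_{\chi_m}\ne\{0\}$, and it remains to grade the blocks.

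Put $\chi_{m+1}(A)=1$ for $A\in\U$. Call a set of indices \emph{compatible} if, for each $A\in\U$, the nonzero values $\chi_i(A)$ on the set coincide. Cut $0,\ldots,m+1$ greedily from the right into maximal compatible intervals $I_0<\cdots<I_h$. For $1\le j\le h$, let $i_j=\max I_{j-1}$. By maximality there are $A_j\in\U$ and $i'_j\in I_j$ such that $\lambda_j=\chi_{i_j}(A_j)$ and $\mu_j=\chi_{i'_j}(A_j)$ are nonzero and distinct. We have $i_1<i'_1\le i_2<\cdots\le i_h\le m$, and $\mu_h=1$ because $m+1\in I_h$.

For $P=P_{A,\chi(A)}$ we have $\chi(P)=1$. Hence $e_\chi Pe_\chi\in e_\chi+e_\chi Je_\chi$ is invertible in $e_\chi\A e_\chi$, and so $e_\chi\in\A P\A$. Substitute this at the indices $i_1,i'_1,\ldots,i_h$ of the nonzero product, using $e_\chi=e_\chi^2$ where two indices coincide. We obtain a switch chain of length $h$, so $h\le c$. Give the blocks indexed by $I_j$ the grade $j+c-h$.
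\end{proof}

\section{Fewer switches than dimensions}\label{sec:upper}
\begin{theorem}\label{thm:upper}
Let $d\ge2$ and $c<d$. Then $\G_k$ is fast for every $k$ and every grading.
\end{theorem}
With Lemma~\ref{lem:graded}, this proves Theorem~\ref{thm:main}(i). By Corollary~\ref{cor:trellis} it suffices to treat trellised instances.

\paragraph{Checkpoints.} Divide time into at most $g\le N$ \emph{epochs} of $\lceil N/g\rceil$ operations. Consider a query asked after $h$ complete epochs. Let $W_\tau(p)$ be the product of the $A_t(p)$ over epoch $\tau$, and $W(p)$ the product over the current epoch so far. For a set $T$ of states, let $\Pi_T$ be the diagonal matrix with zeros on $T$ and ones elsewhere, and put
\[
Z_T=\Pi_T\,W_1\,\Pi_T\cdots W_h\,\Pi_T\,W.
\]
The cell holds $Z_\emptyset$. Expand $Z_T$ over the states $i_0\le\cdots\le i_h$ occupied at the epoch boundaries. The matrix $Z_T$ retains the sequences that avoid $T$, so $\sum_T(-1)^{|T|}Z_T$ retains those that visit every state. Such a sequence goes from $1$ to $k$ and moves from $i$ to $i+1$ in some epoch $\tau_i$. Therefore
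\begin{equation}\label{eq:ie}
Z_\emptyset=\sum_{T\ne\emptyset}(-1)^{|T|+1}Z_T+E_{1k}\sum_{\tau_1<\cdots<\tau_{k-1}\le h}S_\tau,
\end{equation}
where $E_{1k}$ is a matrix unit and the \emph{staircase} $S_\tau$ is
\begin{equation}\label{eq:stair}
S_\tau(p)=\sum_{e_1,\ldots,e_{k-1}}\ \prod_{i=1}^{k-1}A_{e_i}(p)_{i,i+1}\ \prod_{i=1}^{k}\ \prod_{e_{i-1}<t<e_i}A_t(p)_{ii}.
\end{equation}
Here $e_i$ ranges over epoch $\tau_i$, $e_0=0$, and $e_k$ is the time of the query. We maintain each term of~\eqref{eq:ie} separately. There are at most $g^{k-1}$ staircases. We start $S_\tau$ when epoch $\tau_{k-1}$ ends, or at time zero if $k=1$.

\begin{lemma}[Skipping a state]\label{lem:skip}
Suppose that $\G_{k'}$ is solvable online in $\Ot(N^{d-\eps})$ time for all $k'<k$, where $0<\eps\le1$. For $T\ne\emptyset$, all queries on $Z_T$ can be answered online in $\Ot(N^d/g^{\eps/3})$ time. For invertible updates it suffices to assume the bound for $\G^\times_{k'}$.
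\end{lemma}
\begin{proof}
Insert the marker $\Pi_T$ at time zero and after each epoch, and apply Lemma~\ref{lem:win} with $B=\lceil g^{1/3}\rceil$. A window becomes \emph{bad} when two operations of one epoch cut it along different axes, and we then restart it with the baseline. There are $O(N^2/g)$ such pairs of operations. By Lemma~\ref{lem:win}(b), bad windows cost
\[
\Ot\big((N^2/g)\rho^{d-2}B^d\big)=\Ot(N^dB^2/g).
\]

In any other window, the retained markers divide the local instance into segments. Cutting operations from different epochs lie in different segments, so each segment consists of strips on one axis. Just after a marker, the matrix of a cell vanishes outside its principal submatrix on the complement $\bar T$ of $T$. Keep these submatrices in an \emph{inner} structure for $\G_{|\bar T|}$. If $\bar T$ is empty, then $Z_T=0$ and there is nothing to do.

Process the current segment with a fresh lazy tree on its axis, whose root sum comes from an inner query. When a node is first expanded, obtain from two inner queries the sums its children had at the last marker, and then push its tag as usual. At the next marker, push all tags to the leaves. A leaf with tag $Y$ sends one inner update on its strip, with the principal submatrix of $Y$ on $\bar T$. This submatrix is graded. It is invertible if the original updates are, since markers have ones on $\bar T$.

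The inner structure thus receives $\Ot(B)$ operations per window. The total time is $\Ot(N^d/B^{d-1}+N^dB^2/g+\rho^dB^{d-\eps})$, as claimed.
\end{proof}

\begin{lemma}[Invertible staircases]\label{lem:inv}
In a trellised instance of $\G_k^\times$ with $c<d$, all queries on one staircase can be answered online in $\Ot(N^{d-1})$ time.
\end{lemma}
\begin{proof}
A \emph{product function} has the form $\prod_af_a(p_a)$, where each $f_a$ is a step function with $O(N)$ steps. Since all updates are strips, a product of diagonal entries $A_t(p)_{ii}$ or of their ratios over a set of times is a product function, and lazy trees compute it in $\Ot(N)$ time. In epoch $\tau_i$, factor out all entries $A_t(p)_{i+1,i+1}$. When the staircase starts, \eqref{eq:stair} then reads $S_\tau=D\prod_{i<k}J_i$, where $D$ is a product function and
\[
J_i(p)=\sum_{e}\delta_e\ind_{p\in R_e}\prod_{t<e}r_t(p),\qquad
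\delta_e=\frac{(A_e)_{i,i+1}}{(A_e)_{i+1,i+1}},\qquad r_t(p)=\frac{A_t(p)_{ii}}{A_t(p)_{i+1,i+1}}.
\]
Both $e$ and $t$ range over the updates of epoch $\tau_i$. If $\gamma(i)=\gamma(i+1)$, then $r_t=1$ and $J_i$ is a sum of $d$ functions of one coordinate each. Otherwise call $i$ \emph{steep}; then $J_i$ is a sum of at most $N$ product functions. At most $\gamma(k)$ indices are steep.

\emph{Case 1: $\gamma(k)<c$, or no index is steep.} At most $d-2$ indices are steep, so $S_\tau$ is a sum of $O(N^{d-2})$ product functions. Each later update multiplies a strip by a scalar. Keep every factor of every product function in a lazy tree. A query is a sum of products of $d$ range sums.

\emph{Case 2: $\gamma(k)=c$ and some index $i$ is steep.} Later updates have $(k,k)$ entry $1$ and leave $S_\tau$ unchanged. Expand all factors except $J_i$. This gives $O(N^{d-2})$ functions of the form $J_i(p)\prod_aD_a(p_a)$. We compute the $d$ one-dimensional marginals of each in $\Ot(N)$ time. Write $R_e^b$ for the $b$th side of $R_e$. One sweep over the epoch, with a lazy tree per axis, yields all numbers
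\[
\sigma_b(e)=\sum_{y\in R_e^b}D_b(y)\prod_{t<e,\ t\text{ on axis }b}r_t(y).
\]
For the marginal on axis $a$, sweep again with a lazy tree holding pairs $(u,w)$, initially $(D_a(x),0)$ at $x$. At time $e$, add $u\,\delta_e\prod_{b\ne a}\sigma_b(e)$ to $w$ on $R_e^a$. Then, if $e$ is on axis $a$, multiply $u$ by $r_e$. The final values $w$ form the marginal. After adding up the marginals of all the functions, prefix sums answer every strip query.
\end{proof}

\begin{lemma}[Removing zeros]\label{lem:zeros}
In a trellised instance of $\G_k$, one staircase reduces online to $O(1)$ instances of $\G^\times_{k'}$ with $k'\le(2d+1)k$, the same $c$, and $O(N)$ operations.
\end{lemma}
\begin{proof}
Write $(A_t)_{ii}=\psi_i(t)\kappa_i(t)$, where $\kappa_i(t)\in\{0,1\}$ and $\psi(t)$ is the diagonal of an invertible graded matrix. Call $t$ an \emph{$i$-kill} if $\kappa_i(t)=0$. Let $b_1$ be the start of time, and for $i>1$ let $b_i$ be the boundary ending epoch $\tau_{i-1}$. In every term of~\eqref{eq:stair}, $b_i$ lies between $e_{i-1}$ and $e_i$.

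Fix a state $i$, an axis $a$ and a side of $b_i$, before or after. The \emph{witness} of $p$ is the $i$-kill on axis $a$ that covers $p$ and is nearest to $b_i$ on that side, if one exists. No $i$-kill covers $p$ during $(e_{i-1},e_i)$ if and only if none of its at most $2d$ witnesses lies in that interval. Thus the $\kappa$ factors in~\eqref{eq:stair} multiply to
\begin{equation}\label{eq:wit}
\prod_{i,\,a,\,\text{side}}\Big(1-\sum_{e_{i-1}<t<e_i}\ind_{t\text{ is this witness of }p}\Big).
\end{equation}
The cells with a given witness $t$ form $R_t$ minus the strips of the nearer kills. To compute these sets, process the kills outwards from $b_i$ and maintain the union of their intervals. A kill that meets $j$ components of the union yields at most $j+1$ strips and merges those components. So there are $O(N)$ strips in all. Those before $b_i$ are known when the staircase starts, and those after $b_i$ are produced online.

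Expand~\eqref{eq:wit}, and split each term according to the time order of its chosen witnesses. Their times are distinct from each other and from the $e_i$. This writes $S_\tau$ as a signed sum of $O(1)$ sums over increasing tuples of at most $k-1+2dk$ times. Each sum is the top right entry of a product of bidiagonal matrices, defined as follows.
\begin{itemize}
\item State $i$ is replaced by consecutive copies of grade $\gamma(i)$, one more than its number of chosen witnesses. All copies have diagonal entry $\psi_i(t)$.
\item The entry between two consecutive copies is $\psi_i(t)$ on cells for which $t$ is the corresponding witness, and zero elsewhere.
\item The entry from the last copy of $i$ to the first copy of $i+1$ is $(A_t)_{i,i+1}$ if $t$ is in epoch $\tau_i$, and zero otherwise.
\end{itemize}
These matrices are graded and invertible. Update $t$ becomes several updates on disjoint strips of $R_t$, and their total number is $O(N)$. When the staircase starts, we replay the earlier updates in this form.
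\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
We first show by induction on $k$ that $\G_k^\times$ is fast, the case $k=0$ being trivial. By~\eqref{eq:ie} and Lemmas~\ref{lem:skip} and~\ref{lem:inv}, a trellised instance takes time
\[
\Ot\big(N^d/g^{\eps/3}+g^{k-1}N^{d-1}\big).
\]
Take $g=\lceil N^{1/k}\rceil$ and apply Corollary~\ref{cor:trellis}.

Now induct on $k$ for $\G_k$. By Lemma~\ref{lem:zeros} and the first part, a staircase takes $\Ot(N^{d-\eta})$ time for some $\eta>0$ that depends only on $d$ and $k$. A trellised instance therefore takes $\Ot(N^d/g^{\eps/3}+g^{k-1}N^{d-\eta})$ time. Take $g=\lceil N^{\eta/k}\rceil$ and apply Corollary~\ref{cor:trellis} again.
\end{proof}

\section{Cliques from switch chains}\label{sec:clique}
\begin{theorem}\label{thm:clique}
Consider a minimal system that is triangularizable but not unipotent, and let $c'=\min\{c,d\}$. Suppose that its offline problem is solvable in $O(N^e)$ time, where $e\ge1$. For every even $m\ge4$, a combinatorial reduction detects cliques of size $K=(d+c')m/2$ in randomized time $O(n^{e(m+1)})$.
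\end{theorem}

\paragraph{Weighted sums suffice.} Let $p$ range over the choices of one vertex per part. For a pair $f$ of parts, let $b_f(p)=1$ if the two chosen vertices are nonadjacent, and $b_f(p)=0$ otherwise. Suppose that for any graph we can compute
\begin{equation}\label{eq:phi}
\Phi=\sum_pw(p)\prod_f\theta_f^{\,b_f(p)},
\end{equation}
where $w(p)\ne0$ and $\theta_f\ne1$ do not depend on the graph, and $0^0=1$. For $b\in\{0,1\}$ and $\theta\ne1$,
\begin{equation}\label{eq:bit}
1-b=\frac{\theta^b-\theta}{1-\theta}.
\end{equation}
So the total weight of the cliques is a linear combination of $2^{\binom K2}$ values of $\Phi$, on graphs in which some pairs of parts are made complete. To rule out cancellation, first isolate each vertex independently with probability $1/2$. If a clique exists, the total weight is a nonzero multilinear polynomial of degree $K$ in the random bits. It is therefore nonzero with probability at least $2^{-K}$.

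\begin{lemma}[Scalar switches]\label{lem:scalar}
Given a switch chain of length $c\ge1$ in a minimal system, there are $Y_0,\ldots,Y_{c-1},G_1,\ldots,G_c\in\A$ such that, for all integers $u_j,v_j\ge0$,
\[
\alpha Y_0\Big(\prod_{j<c}A_j^{u_j}G_jA_j^{v_j}Y_j\Big)A_c^{u_c}G_c\,\beta=\lambda_c^{u_c}\prod_{j<c}\lambda_j^{u_j}\mu_j^{v_j}.
\]
\end{lemma}
\begin{proof}
In~\eqref{eq:chain}, replace each projector $P_{A,\lambda}$ by $P_{A,\lambda}(A-\lambda I)^{n}$, with its own exponent $n\ge0$. Choose the exponents with the largest sum for which the product set is still nonzero. Call the resulting factors $E_1,F_1,\ldots,E_{c-1},F_{c-1},E_c$. Pick $X_j,Y_j\in\A$ with $Z=E_1X_1F_1Y_1E_2\cdots Y_{c-1}E_c\ne0$. By minimality there are $Y_0,Y\in\A$ with $\alpha Y_0ZY\beta=1$. Put $G_j=E_jX_jF_j$ for $j<c$, and $G_c=E_cY$. Expand $A_j^{u_j}$ in powers of $A_j-\lambda_jI$, and $A_j^{v_j}$ in powers of $A_j-\mu_jI$. By maximality, only the constant terms contribute.
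\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:clique}]
A suffix of a switch chain is a switch chain, so we may assume that $c=c'\le d$. Suppose first that $c\ge1$. We will apply each $Y_j$ and $G_j$ exactly once to a cell before querying it. Each is a linear combination of $O(1)$ words. By multilinearity we may treat them as updates, at the cost of $O(1)$ instances.

\emph{Layout.} Coordinates on the \emph{long} axes $1,\ldots,c$ have $m$ digits in base $n$, and coordinates on the other axes have $m/2$ digits. Digit $(a,i)$ is the $i$th most significant digit on axis $a$. Each of the $K$ digits chooses a vertex from its own part. Fixing the first $i$ digits on an axis gives a strip.

\emph{Phases.} Apply $Y_0$ everywhere. Then run phases $j=1,\ldots,c$. Phase $j$ has one step for each coordinate $x=(x_1,\ldots,x_m)$ of axis $j$, in lexicographic order of the \emph{reversed} string $(x_m,\ldots,x_1)$. Step $x$ applies $G_j$ to the strip $p_j=x$. In phase $c$, we query this strip immediately afterwards. After phase $j<c$, apply $Y_j$ everywhere.

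\emph{Edges tested in time.} Suppose that a pair of digits can be written as $f=\{(a,i),(j,i')\}$ with $j\le c$ and $i\le i'$, where $a=j$ is allowed. Fix one such way. The steps of phase $j$ that agree in $(x_m,\ldots,x_{i'})$ are consecutive. They form one of $n^{m-i'+1}$ \emph{blocks}, and the block determines the vertex $x_{i'}$. Consider the $n^i$ strips that fix the first $i$ digits of axis $a$. Just before each block, apply $A_j$ to those strips whose digit $i$ is nonadjacent to $x_{i'}$. Just after the block, apply $A_j$ to the other strips. This uses $n^{m-i'+1+i}\le n^{m+1}$ updates.

Every cell receives $A_j$ exactly once per block. The number of these updates that $p$ receives before $G_j$ is $b_f(p)$ plus the number of blocks preceding its own. By Lemma~\ref{lem:scalar}, the pair $f$ contributes $(\lambda_j/\mu_j)^{b_f(p)}$ times a nonzero factor that does not depend on the graph. This includes $j=c$, where $\mu_c=1$.

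\emph{Edges tested in space.} In every remaining pair, both digits have position at most $m/2$. Fixing the prefixes up to these digits gives at most $n^m$ boxes. At the start of phase $c$, apply $A_c$ to those boxes in which the two vertices are nonadjacent. This contributes $\lambda_c^{b_f(p)}$.

Each cell is queried once, so the answers sum to an expression of the form~\eqref{eq:phi}. There are $O(n^{m+1})$ operations.

If $c=0$, all eigenvalues lie in $\{0,1\}$, and some $A\in\U$ has eigenvalue $0$. Let $E$ be the last nonzero matrix among $P_{A,0},P_{A,0}A,P_{A,0}A^2,\ldots$. By minimality there are $Y_0,Y\in\A$ with $\alpha Y_0A^uEY\beta=0^u$ for all $u\ge0$. No axis is long. Apply $Y_0$, test every pair in space with $A$, apply $EY$, and query the whole grid.
\end{proof}

\section{Updates that cannot be triangularized}\label{sec:nontri}
\begin{theorem}\label{thm:nontri}
Consider a minimal system that is not triangularizable, and suppose that its offline problem in dimension $d\ge2$ is solvable in $O(N^e)$ time, where $e\ge1$.
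\begin{enumerate}[label=(\alph*)]
\item For every $m\ge2$, a combinatorial reduction detects $dm$-cliques in randomized time $O(n^{em+C})$, where $C$ does not depend on $m$.
\item If $e<2$, then Assumption~\ref{ass}(b) fails.
\end{enumerate}
\end{theorem}

\begin{lemma}[Inner products in the exponent]\label{lem:and}
For such a system there is a scalar $\theta\ne1$ with the following property. Let $x_t(p)$ and $y_t(p)$, for $1\le t\le D$, be bits on a grid of side $\ell$, each depending on a single coordinate of $p$. Then
\[
\sum_p\theta^{\,\sum_tx_t(p)y_t(p)}
\]
can be computed from $D^{O(1)}$ instances, each with $\ell D^{O(1)}$ strip updates and one final query. The hidden exponents depend only on the system.
\end{lemma}
\begin{proof}
In a suitable basis, $\A$ is block triangular with an irreducible diagonal block of size $w\ge2$. By minimality, any linear functional of a word $M$ is a fixed linear combination of values $\alpha UMV\beta$, where $U$ and $V$ are words. We may therefore replace every word by this block, and choose the initial vector and the output functional freely. By Burnside's theorem the words now span all $w\times w$ matrices.

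Let $T_0$ be a nonzero word of least rank $r$. Some word $V$ has $\operatorname{tr}(T_0V)\ne0$, so $T=T_0V$ is not nilpotent. Then $T$ and $T^2$ both have rank $r$, and $T$ is invertible on its row space $L$. For a matrix $X$, let $\widehat X:L\to L$ be right multiplication by $XT$. If $X$ is a word, the rank of $\widehat X$ is that of $TXT$, which is $0$ or $r$. The maps $\widehat X$ of words span all linear maps of $L$.

We construct a gadget that multiplies a fixed nonzero $\varphi\in L$ by $\sigma\theta^{xy}$, with $\sigma\ne0$, and in which each factor depends on at most one of the bits $x,y$. Such a factor is applied with at most $\ell$ strips per letter. Running the gadget for $t=1,\ldots,D$ proves the lemma.

\emph{Case $r=1$.} Here $X\mapsto\widehat X$ is a nonzero linear functional. Take words $X,Y$ with $XY\ne YX$. The full matrix algebra is simple, so there are words $U,V$ with $\widehat{UXYV}\ne\widehat{UYXV}$. Exchanging $X$ and $Y$ if necessary, assume $\sigma=\widehat{UXYV}\ne0$. The gadget is
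\[
U\,X^{1-x}\,Y^{y}\,X^{x}\,Y^{1-y}\,V\,T.
\]
Its middle part equals $YX$ if $x=y=1$, and $XY$ otherwise. Take $\theta=\widehat{UYXV}/\sigma$.

\emph{Case $r\ge2$.} The nonzero maps $\widehat X$ of words generate a group $\Gamma$ that spans all linear maps of $L$. Suppose that every element of the commutator subgroup had only the eigenvalue $1$. By Kolchin's theorem its space of fixed vectors would be nonzero. That space is invariant under $\Gamma$, so it would equal $L$. Then $\Gamma$ would be abelian, a contradiction. Hence some product $\prod_iX_iY_iX_i^{-1}Y_i^{-1}$, with $X_i,Y_i\in\Gamma$, has an eigenvector $\varphi$ with eigenvalue $\theta\ne1$. The gadget is
\[
\prod_iX_i^{x}\,Y_i^{y}\,X_i^{-x}\,Y_i^{-y}.
\]
It equals that product if $x=y=1$, and the identity otherwise.

This gadget uses the inverses of a constant number of maps $H=\widehat X$, which we remove one at a time by interpolation. Replace $H^{-1}$ everywhere by $H^z$. A cell sees at most $D'=O(D)$ occurrences. As a function of $z\in\mathbb Z$, the answer is therefore a linear combination of entries of $(H^{\otimes l})^z$ with $l\le D'$. The eigenvalues of these tensor powers are products of at most $D'$ eigenvalues of $H$. There are $D^{O(1)}$ such products, all nonzero, and the Jordan blocks have size at most $rD'$. So the answer satisfies a known linear recurrence of order $D^{O(1)}$ with nonzero constant coefficient. Its value at $z=-1$ is a known linear combination of its values at $z=0,1,\ldots,D^{O(1)}$.
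\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nontri}]
(a) Give every axis $m$ digits in base $n$, each choosing a vertex. For a pair $f$ of digits with values $u$ and $v$, introduce one position $t$ for each vertex in the part of $u$. Put $x_t=\ind_{u=t}$, and let $y_t$ indicate that $t$ is nonadjacent to $v$. These positions contribute $b_f(p)$ to the exponent. Lemma~\ref{lem:and}, with $\ell=n^m$ and $D=O(n)$, computes~\eqref{eq:phi} with $w=1$ and $\theta_f=\theta$.

(b) Index the first two axes by the two sets of vectors, of dimension $D=n^\delta$. Lemma~\ref{lem:and} computes $\sum_{x,y}\theta^{\langle x,y\rangle}$ in $n^eD^{O(1)}$ time. It suffices to obtain the number of orthogonal pairs as an element of $\F$. Indeed, if such a pair exists and we delete each vector with probability $1/2$, this number is nonzero with probability at least $1/4$.

If $\theta=0$, the sum is this number. If $\theta\ne0$ is not a root of unity, repeat each coordinate $j$ times for $j=0,\ldots,D$ and solve a Vandermonde system.

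Otherwise, by repeating coordinates, assume that $\theta$ has prime order $\pi$. We use random linear tests as in~\cite{awy}. Choose $\lceil3\log_2n\rceil$ random sets of coordinates, and let $z_i$ be the inner product restricted to the $i$th set, modulo $\pi$. With probability at least $1-1/n$, the orthogonal pairs are exactly those for which all $z_i$ vanish. Split the tests into groups of constant size $h$. For a group, the bit
\[
b=1-\prod_i(1-z_i^{\pi-1})
\]
is a polynomial modulo $\pi$ of degree less than $h\pi$ in the products $x_ty_t$. Hence $b\equiv\langle x',y'\rangle\pmod\pi$ for Boolean vectors $x',y'$ of dimension $D^{O(h)}$, computed from $x$ and from $y$ respectively. By~\eqref{eq:bit}, the product of $1-b$ over all groups expands into $O(n^{3/h})$ terms of the form $\theta^{\langle x'',y''\rangle}$, where $x''$ and $y''$ are concatenations of these vectors. The total time is $\Ot(n^{e+3/h}D^{O(h)})$. Choose $h$ large and then $\delta$ small.
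\end{proof}

Letting $m$ grow in Theorems~\ref{thm:clique} and~\ref{thm:nontri}(a) proves Theorem~\ref{thm:main}(ii). Theorem~\ref{thm:nontri}(b) is Theorem~\ref{thm:main}(iii).

\section{Growth with the dimension}\label{sec:growth}
\begin{theorem}[Trichotomy]\label{thm:growth}
Fix a minimal system. For $d\ge2$, let $e_d$ be the infimum of the exponents of combinatorial algorithms, either online or offline. Under Assumption~\ref{ass}(a):
\begin{enumerate}[label=(\roman*)]
\item if the system is unipotent, then $e_d\le\max\{1,k-1\}$ for all $d$;
\item if it is triangularizable but not unipotent, then
\[
\min\{d,(d+c)/2\}\le e_d\le\min\{d,(d+k)/2\};
\]
\item otherwise $e_d=d$.
\end{enumerate}
The upper bounds are unconditional, deterministic and online.
\end{theorem}
\begin{proof}
The lower bounds follow from Theorems~\ref{thm:clique} and~\ref{thm:nontri}(a), and the bound $d$ is the baseline.

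For (i), any product of $k$ matrices $A_t-I$ vanishes. A cell therefore holds the sum, over $m<k$ and updates $t_1<\cdots<t_m$, of $(A_{t_1}-I)\cdots(A_{t_m}-I)$ on the box $R_{t_1}\cap\cdots\cap R_{t_m}$. Insert each of these $O(N^{k-1})$ boxes when its last update arrives. Box additions with box sums take polylogarithmic time per operation~\cite{ikr}; by the usual dominance sums over corners, this holds over any field.

For (ii), we use the theorem of Lau and Ritossa~\cite{lr} on commutative updates. If the update and query operations are associative and commutative, the update distributes over the query, and cells start at the identity of the update, then the $D$-dimensional problem takes $\Ot(N^{(D+1)/2})$ time online. We apply it to multiplication and addition in $\F$.

In a triangular basis, an entry of a cell's matrix is a sum over state sequences $i_0<\cdots<i_m$, with $m<k$, and over transition times $t_1<\cdots<t_m$. Fix the state sequence and make $t_1,\ldots,t_m$ additional axes. At time $t$, perform the following for every $l$, omitting conditions on times that do not exist and treating a query as an update by $I$.
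\begin{itemize}
\item Multiply the box $\{p\in R_t,\ t_l<t<t_{l+1}\}$ by $(A_t)_{i_li_l}$, for $0\le l\le m$.
\item Multiply the box $\{p\in R_t,\ t_l=t\}$ by $(A_t)_{i_{l-1}i_l}$, for $1\le l\le m$.
\item Multiply $\{p\notin R_t,\ t_l=t\}$ and $\{t_l=t,\ t_{l+1}\le t\}$ by zero.
\end{itemize}
This takes $O(1)$ box updates. A query $R$ at time $q$ becomes $R\times[1,q]^m$, and $D\le d+k-1$.
\end{proof}

The three classes are also separated for unrestricted algorithms. The unrestricted clique hypothesis~\cite{abv} states that $K$-clique needs $n^{\omega K/3-o(1)}$ time, where $\omega\ge2$ is the matrix multiplication exponent. Under it, the same reductions give exponent at least $d/3$ in case (ii) and at least $2d/3$ in case (iii). The latter exceeds $(d+k)/2$ once $d>3k$.

\paragraph{Examples.} Additions and assignments act triangularly on $(1,v,\ldots,v^r)$ with eigenvalues $0$ and $1$, so $c=0$. With additions and multiplications, doubling has the eigenvalues $1,2,\ldots,2^r$, and adding $1$ links each eigenspace to the next. Thus $c=k=r+1$, so every finite switching number occurs, with an exact exponent. For bits encoded as $(1,\pm1)$, inversion is $\operatorname{diag}(1,-1)$, and filling links its two eigenspaces. Thus $c=k=2$.

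\paragraph{Finite-state updates.} For maps of a finite set with integer outputs, all results hold on the ordinary word RAM. The words form a finite monoid, so their eigenvalues are zero or roots of unity. Our algorithms divide only by such roots and recurse to constant depth. Every number they store is a sum of polynomially many terms, each a root of unity times $O(1)$ fixed algebraic numbers, and so has $O(\log N)$ bits. In Lemma~\ref{lem:and}, inverses are positive powers, so no interpolation is needed, and $\theta$ is zero or a root of unity.

For group-free updates, the planar classification applies to all algorithms.

\begin{corollary}[Star-free updates]\label{cor:da}
Fix a star-free language $\Lambda$. Let an update append a letter to the history of each cell in a rectangle, and let a query count the cells of a rectangle whose history lies in $\Lambda$. If $\Lambda$ is definable in two-variable first-order logic with order, the problem is truly subquadratic online. Otherwise, under Assumption~\ref{ass}(b), it has no truly subquadratic algorithm, even offline.
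\end{corollary}
\begin{proof}
The words of the minimal system form the syntactic monoid of $\Lambda$, which is aperiodic. All eigenvalues are thus $0$ or $1$, and $c\in\{0,\infty\}$. A finite aperiodic monoid of complex matrices is triangularizable if and only if it belongs to the variety $\mathbf{DA}$~\cite{amsv}. The syntactic monoid belongs to $\mathbf{DA}$ if and only if $\Lambda$ is definable with two variables~\cite{tw}. Apply Theorem~\ref{thm:main}.
\end{proof}

Monoids in $\mathbf{DA}$ satisfy $(xy)x(xy)=xy$ whenever $xy$ is idempotent. Saturating increment $x$ and decrement $y$ on $\{0,1,2\}$ generate an aperiodic monoid that violates this identity. So three values per cell already make the planar problem quadratic, whereas the Orthogonal Vectors bound of~\cite{lr} is stated for integer values.

\section{Discussion}
The saving $\eps$ in Theorem~\ref{thm:main}(i) is small, and the specialized bounds of~\cite{gg} are better where they apply. Under Assumption~\ref{ass}(a), however, the saving must tend to zero with $k$, even for the unipotent systems $\{I\pm E_{i,i+1}\}$. To see this, give each axis $m$ digits, let $a$ be the adjacency matrix, and put $a(n+1,\cdot)=0$. Each pair of digits $u,v$ uses the next two transitions $i\to i+1\to i+2$. For $t=1,\ldots,n$, apply $I+E_{i,i+1}$ where $u=t$, and then $I+(a(t,v)-a(t+1,v))E_{i+1,i+2}$ according to $v$. The $(i,i+2)$ entry telescopes to $a(u,v)$, so the top right entry detects a $dm$-clique. There are $O(n^{m+1})$ strips, which gives $e_d\ge dm/(m+1)$ with $k=O(d^2m^2)$.

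Two questions remain outside the classification. First, for $d\le c<\infty$ the bound $N^{d-o(1)}$ is combinatorial, and we do not know whether algebraic methods make every triangularizable system truly subquadratic in the plane. Second, we have not classified maximum queries, or minimum and maximum updates on unbounded values, which do not form a linear system of fixed size.

\end{document}
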